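\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\II{{\mathbb I}}
\def\X{{\mathbf X}}
\def\x{{\mathbf x}}
\def\bu{{\mathbf u}}
\def\G{{\mathbf G}}
\def\I{{\mathbf I}}
\def\calF{{\mathcal F}}
\def\calA{{\mathcal A}}
\def\calU{{\mathcal U}}
\def\Bbeta{{\boldsymbol\beta}}
\def\Del{{\boldsymbol\Delta}}
\def\eps{\varepsilon}

\begin{document}
\title{SGD with Dependent Data:\\ A Short Proof of the Non-asymptotic Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

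\begin{abstract}
Shen, Zhang and Zhou showed that the last iterate of stochastic gradient descent (SGD) attains the optimal estimation rate in linear regression and contextual linear bandits, with dependent sub-Gaussian data and an unbounded horizon. This note gives a short, self-contained proof under the same stepsize conditions. We divide the squared error by the desired bound and follow a high power of the shifted ratio. The binomial theorem controls one step, and optional stopping controls the trajectory. The proof uses no truncation, no martingale concentration inequality and no induction over good events. It also lowers the cost of an infinite horizon from $\log t$ to $\log\log t$, and its failure probability does not grow with the number of exploration rounds spent on suboptimal arms.
\end{abstract}

\section{Introduction}

In online regression and decision making, the distribution of each observation may depend on the whole past. \citet{SZZ}, hereafter SZZ, showed that SGD tolerates this dependence as long as the covariates and noise are conditionally sub-Gaussian. Their main non-asymptotic result, Theorem~4, concerns an $\eps$-greedy linear bandit. It bounds the squared estimation error by a multiple of $(d+\delta_t)/t$, where $\delta_t$ is a tail level chosen by the user. For the arms that can be optimal, this rate persists even if exploration stops. Their Theorem~1 is the counterpart for regression.

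Two difficulties shape the original proof. The size of the gradient noise depends on the error being bounded, which leads to an induction over good events. The increment of the squared error is also quartic in sub-Gaussian variables and need not have a moment generating function, which leads to truncation. SZZ unroll the recursion separately for four regimes and bound thirteen weighted martingale sums by Bernstein's inequality.

A polynomial potential removes both difficulties. Let $b_t$ be the desired bound on the squared error $V_t$, and consider
\[
\Big(\frac12+\frac{V_t}{2b_t}\Big)^{p_t},\qquad p_t\text{ proportional to }d+\delta_t .
\]
Its one-step expansion involves only moments of order at most $p_t$. At these orders the squared norm of a covariate behaves like a constant of size $d+\delta_t$, so nothing has to be truncated. Until the bound fails, the base is at most one, so the exponent can be increased for free. The contributions are as follows.

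\begin{enumerate}
\item {\it One Inequality for All Regimes:} Proposition~\ref{prop:env} reduces a high-probability bound to deterministic one-step conditions on $b_t$. Constant stepsizes, decaying stepsizes and rarely pulled arms differ only in the choice of $b_t$ and its parameters.
\item {\it The Bounds of SZZ:} Theorems~\ref{thm:LR} and~\ref{thm:bandit} recover their Theorems~1 and~4. Remarks~\ref{rem:LR} and~\ref{rem:bandit} compare the statements and identify where the printed originals need a qualification. Their regret, sparsity and asymptotic theorems are separate results that we do not revisit.
\item {\it Smaller Tail Probabilities:} The failure probability charged to time $t$ gains a factor of order $1/t$. This yields the time-uniform rate $(d+\log\log t)/t$.
\end{enumerate}

\paragraph*{Notation} We write $\|\cdot\|$ for the Euclidean norm and $\succeq$ for the positive semidefinite order. Given a filtration $\{\calF_t\}$, the symbols $\EE_t$ and $\PP_t$ denote conditioning on $\calF_t$, and $|Z|_k=(\EE_t|Z|^k)^{1/k}$ when $t$ is clear. The constants $\lambda_{\min},\lambda_{\max}$ of SZZ are written $\mu,L$, and $\kappa=L/\mu$. A horizon $T$ may be infinite, except in statements about the single time $T$.

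\section{Linear Regression with Dependent Data}
\label{sec:LR}

\subsection{Preliminaries: Assumptions and an Envelope Inequality}

Let $\calF_t\subseteq\calF_t^+\subseteq\calF_{t+1}$ be $\sigma$-fields. The covariate $\X_t\in\RR^d$ is $\calF_t^+$-measurable and the noise $\xi_t$ is $\calF_{t+1}$-measurable. The following are the assumptions of SZZ, except that $\X_t$ need not be centered. The constants $\mu,L,\sigma$ are positive, and necessarily $\kappa\ge1$.

\begin{assumption}[Covariates]\label{as:X}
Almost surely, $\EE_t\X_t\X_t^\top\succeq\mu\I$, and $\EE_t\exp\{(\bu^\top\X_t)^2/L\}\le2$ for every $\calF_t$-measurable unit vector $\bu$.
\end{assumption}

\begin{assumption}[Noise]\label{as:xi}
Almost surely, $\EE\{\xi_t|\calF_t^+\}=0$ and $\EE\{\exp(\xi_t^2/\sigma^2)|\calF_t^+\}\le2$.
\end{assumption}

Every error process in this note has the form
\begin{equation}\label{eq:rec}
\Del_{t+1}=\Del_t-\eta_tJ_t(\X_t^\top\Del_t-\xi_t)\X_t ,
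\end{equation}
where $\Del_0$ is $\calF_0$-measurable, $\eta_t>0$ is deterministic, and the $\calF_t^+$-measurable variable $J_t\in\{0,1\}$ indicates whether observation $t$ is used.

\begin{proposition}[Envelope Inequality]\label{prop:env}
Let Assumptions~\ref{as:X} and~\ref{as:xi} hold. Suppose $\EE_tJ_t\X_t\X_t^\top\succeq\nu\I$ on $\{t<\tau\}$, where $\nu\ge0$ and $\tau$ is a stopping time. Let $A\ge1$, and let deterministic sequences $b_t>0$, $0<g_t\le\min\{1/2,L\eta_t\}$ and $d\le m_0\le m_1\le\cdots$ satisfy
\begin{align}
(1-2\nu\eta_t+dL^2\eta_t^2)\,b_t&\le(1-g_t)\,b_{t+1}, & b_t&\le2b_{t+1},\tag{E1}\label{E1}\\
2m_tL\sigma^2\eta_t^2&\le g_tb_{t+1}, & m_tL^2\eta_t^2&\le Ag_t.\tag{E2}\label{E2}
\end{align}
There is $c>0$, depending only on $A$, such that for $\theta\in(0,1]$, on the event $\|\Del_0\|^2\le(1-\theta)b_0$,
\[
\PP_0\big(\|\Del_t\|^2>b_t\text{ for some }t\le T\wedge\tau\big)\le e^{-c\theta m_0}+\sum_{t<T}g_te^{-cm_t}.
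\]
If $m_t$ is constant and $\tau\ge T$, then also $\PP_0(\|\Del_T\|^2>b_T)\le e^{-c\theta m_0}$.
\end{proposition}

The factor on the left of \eqref{E1} is the one in the usual recursion for the mean squared error. The value $\nu=0$ is allowed, and a slowly growing $b_t$ then takes the place of contraction.

\subsection{Non-asymptotic Performance}

In the model $Y_t=\X_t^\top\Bbeta^*+\xi_t$, SGD sets $\Bbeta_{t+1}=\Bbeta_t-\eta_t(\X_t^\top\Bbeta_t-Y_t)\X_t$ from a fixed $\Bbeta_0$. The error $\Del_t=\Bbeta_t-\Bbeta^*$ obeys \eqref{eq:rec} with $J_t=1$. The decaying stepsizes and tail levels of SZZ are
\begin{equation}\label{eq:step}
\begin{gathered}
\eta_t=\frac{C_a}{\mu n_t},\qquad n_t=t+C_bd,\qquad C_a\ge2,\qquad C_b\ge3C_a^2\kappa^2,\\
0\le\delta_t\le\delta_{t+1},\qquad \delta_t\le C_1t/C_b ,
\end{gathered}
\end{equation}
where $C_1\ge1$ is any fixed constant. In particular $\delta_0=0$.

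\begin{theorem}[Regression]\label{thm:LR}
Let Assumptions~\ref{as:X} and~\ref{as:xi} hold. There is $c>0$, depending only on $C_1$, with the following properties.
\begin{enumerate}
\item[(1)] \textbf{Constant Stepsize.} If $\eta_t=\eta\le\mu/(dL^2)$, then
\[
\|\Del_t\|^2\le5(1-\eta\mu/2)^t\|\Del_0\|^2+5\kappa\sigma^2\eta d
\]
holds at any given time with probability at least $1-e^{-cd}$. It holds for all $t\le T$ with probability at least $1-(1+T\eta\mu/2)e^{-cd}$.
\item[(2)] \textbf{Decaying Stepsize.} Under \eqref{eq:step}, with probability at least $1-e^{-cd}-\sum_{t<T}\frac{C_a}{2n_t}e^{-c(d+\delta_t)}$,
\[
\|\Del_t\|^2\le5(n_0/n_t)^{C_a}\|\Del_0\|^2+5\kappa\sigma^2\eta_t(d+\delta_t)\qquad\text{for all }t\le T.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with Theorem 1 of SZZ]\label{rem:LR}
Part (1) is their bound with a smaller failure probability. In part (2), time is counted from the start of the decaying phase, and $C_a/(2n_t)<1$. Under their condition $\|\Del_0\|^2\le\sigma^2/L$, our bound is at most
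\[
10\Big(C_a\kappa+\frac{C_b}{\kappa}\Big)\frac{\sigma^2\max\{d,\delta_t\}}{\mu n_t}.
\]
SZZ display the term $C_b/\kappa$ only in their Theorem~4, from which they deduce this part. It cannot be omitted, because at a fixed time $\Bbeta_t\to\Bbeta_0$ as $C_b\to\infty$.
\end{remark}

\section{Contextual Linear Bandit with Dependent Data}
\label{sec:bandit}

There are now $K$ arms with parameters $\Bbeta_1^*,\dots,\Bbeta_K^*$. After seeing $\X_t$, the learner pulls an arm $a_t$ and receives $Y_t=\X_t^\top\Bbeta_{a_t}^*+\xi_t$.

\paragraph{Algorithm} With probability $\pi_t$, choose $a_t$ uniformly from $[K]=\{1,\dots,K\}$. Otherwise make a greedy choice $a_t\in\arg\max_i\X_t^\top\Bbeta_i^{(t)}$. Then set
\[
\Bbeta_i^{(t+1)}=\Bbeta_i^{(t)}-\eta_t\II\{a_t=i\}(\X_t^\top\Bbeta_i^{(t)}-Y_t)\X_t,\qquad i\in[K].
\]

The learner's randomization is independent of the past and of $(\X_t,\xi_t)$, so we may include it in $\calF_t^+$ without affecting Assumption~\ref{as:xi}. Each error $\Del_i^{(t)}=\Bbeta_i^{(t)}-\Bbeta_i^*$ then obeys \eqref{eq:rec} with $J_t=\II\{a_t=i\}$.

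\subsection{Decision Regions}

SZZ approximate the region where arm $i$ is best by the cone
\[
\calU_i(h)=\{\x:\ \x^\top(\Bbeta_i^*-\Bbeta_j^*)\ge h\|\x\|\text{ for all }j\ne i\}.
\]

\begin{assumption}[Arm Optimality]\label{as:arm}
There are $h>0$ and $\calA\subseteq[K]$ such that, almost surely, $\EE_t\II\{\X_t\in\calU_i(h)\}\X_t\X_t^\top\succeq\mu\I$ for $i\in\calA$, and $\max_i\X_t^\top(\Bbeta_i^*-\Bbeta_j^*)\ge h\|\X_t\|$ for $j\notin\calA$.
\end{assumption}

The next observation is a form of their Lemma~5.

\begin{lemma}\label{lem:greedy}
Let $\mathbf S_{i,t}=\EE_t\II\{a_t=i\}\X_t\X_t^\top$. Under Assumption~\ref{as:X}, $\mathbf S_{i,t}\succeq(\pi_t\mu/K)\I$. If Assumption~\ref{as:arm} also holds, then on the event $\max_j\|\Del_j^{(t)}\|<h/2$ we have $\mathbf S_{i,t}\succeq(\mu/K)\I$ for $i\in\calA$, and a greedy step moves no arm outside $\calA$.
\end{lemma}

\begin{proof}
Exploration alone gives the first claim. On the stated event, if $\X_t\ne0$, every difference of two mean rewards is estimated with error less than $h\|\X_t\|$. The greedy choice therefore lies in $\calA$, and it equals $i$ when $\X_t\in\calU_i(h)$. Hence $\mathbf S_{i,t}\succeq(\pi_t/K+1-\pi_t)\mu\I\succeq(\mu/K)\I$ for $i\in\calA$. If $\X_t=0$, no arm moves.
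\end{proof}

\subsection{Non-asymptotic Performance}

Suppose the initial estimates satisfy $\max_i\|\Del_i^{(0)}\|^2\le C_0\sigma^2/L$. Put
\[
C^*=9C_a^2\kappa+\frac{C_0C_b}{\kappa},\qquad R_t=\frac{C^*\sigma^2}{\mu}\,\frac{d+\delta_t}{n_t},\qquad
Q(s,T)=e^{-c(d+\delta_s)}+\sum_{s\le t<T}\frac{e^{-c(d+\delta_t)}}{n_t},
\]
and let $t_1$ be any nonnegative integer with $t_1\ge16C^*d\sigma^2/(\mu h^2)-C_bd$.

\begin{theorem}[Error Dynamics]\label{thm:bandit}
Let Assumptions~\ref{as:X}--\ref{as:arm} and \eqref{eq:step} hold, with $C_a\ge2K/\pi$ for some $\pi\in(0,1]$. There is $c>0$, depending only on $C_0$ and $C_1$, with the following properties.
\begin{enumerate}
\item[(1)] \textbf{Sustained Exploration.} If $\pi_t\ge\pi$ for $t<T$, then with probability at least $1-KQ(0,T)$,
\[
\|\Del_i^{(t)}\|^2\le R_t\qquad(i\in[K],\ t\le T).
\]
\item[(2)] \textbf{Arbitrary Exploration after $t_1$.} If $\pi_t\ge\pi$ for $t<t_1$ and $\pi_t\in[0,1]$ afterwards, then with probability at least $1-|\calA|Q(0,T)-3Ke^{-cd}$,
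\[
\|\Del_i^{(t)}\|^2\le R_t\quad(i\in\calA,\ t\le T),\qquad \|\Del_i^{(t)}\|^2<h^2/4\quad(i\in[K],\ t\ge t_1).
\]
\item[(3)] \textbf{Conditional Form of (2).} Suppose $R_{t_1}\le h^2/16$, and let $\pi_t\in[0,1]$ be arbitrary. Put $C^{**}=C^*+9C_a^2\kappa$. Put $K'=|\calA|$ if $\pi_t=0$ for $t_1\le t<T$, and $K'=K$ otherwise. On the event $\max_i\|\Del_i^{(t_1)}\|^2\le R_{t_1}$, with $\PP_{t_1}$-probability at least $1-|\calA|Q(t_1,T)-2K'e^{-c(d+\delta_{t_1})}$, for all $t_1\le t\le T$,
\[
\|\Del_i^{(t)}\|^2\le(C^{**}/C^*)R_t\quad(i\in\calA),\qquad\|\Del_i^{(t)}\|^2<h^2/4\quad(i\in[K]).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with Theorem 4 of SZZ]\label{rem:bandit}
Their leading constant is $CC_a^2\kappa+C_b/\kappa$ with $C$ unspecified. Both $C^*$ and $C^{**}$ have this form when $C_0=1$, the value used in their proof. For larger $C_0$, the factor $C_0$ is needed already at $t=0$. With $q_t=e^{-c'(d+t/C_a)}+e^{-c'(d+\delta_t)}$ and an unspecified $c'>0$, their failure probabilities for the first phase, for $\calA$ and for $\calA^c$ are
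\[
F_1(T)=K\sum_{t=0}^Tq_t,\qquad F_2=|\calA|\sum_{t=t_1}^{T+1}q_t,\qquad F_3=|\calA^c|e^{-c'd}\sum_{t=t_1}^{T+1}\II\{\pi_t\ne0\}.
\]
Their second-phase proof assumes that the first phase succeeded and that $R_{t_1}\le h^2/16$, and it treats $\calA$ and $\calA^c$ in one induction. The failure probability is thus $F_2+F_3$ conditionally, and $F_1(t_1)+F_2+F_3$ in total. The first phase must be counted: $F_3$ vanishes when exploration stops, whereas Gaussian noise makes the error at time $t_1\ge1$ unbounded.

Take $c'=c/3$. Since $F_1\ge2e^{-c'd}$, their guarantee has content only if $e^{-c'd}<1/2$, and then $4e^{-cx}\le e^{-c'x}$ for $x\ge d$. The failure probabilities in parts (1), (2) and (3) are therefore at most $F_1(T)$, $F_1(t_1)+F_2$ and $F_2+F_3$, respectively. Part (2) needs neither $F_3$ nor the condition on $R_{t_1}$.
\end{remark}

\begin{corollary}[Infinite Horizon]\label{cor:lil}
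Take $C_1=1$. In the setting of Theorem~\ref{thm:bandit}(2), with probability at least $1-8Ke^{-cd}$,
\[
\|\Del_i^{(t)}\|^2\le\frac{C^*\sigma^2}{\mu}\,\frac{d+(2/c)\log\log(en_t/n_0)}{n_t}\qquad(i\in\calA,\ t\ge0).
\]
\end{corollary}

SZZ argue that a term $\log t$ is unavoidable because a series of single-time failure probabilities diverges. Those failure events are strongly dependent, and Corollary~\ref{cor:lil} shows that $\log\log t$ suffices.

\subsection{Related Literature}

The model, stepsizes, cones and two-phase statement are due to \citet{SZZ}, and we know of no other proof of their bounds. Our argument belongs to drift analysis. \citet{Hajek} used exponential potentials, \citet{PR} worked under moment conditions, and the stopped potential is an almost supermartingale in the sense of \citet{RS}. High moments have been used for stochastic approximation by, among others, \citet{Jentzen} and \citet{Durmus}. \citet{Chou} use stopping times to handle noise that depends on the iterate. The Gaussian averaging in Lemma~\ref{lem:mom} is a standard device; see \citet{HKZ}.

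The closest general results are time-uniform bounds for stochastic approximation. \citet{CMZ} combine an exponential supermartingale with a bootstrapping argument, and \citet{Chandak} gives a more elementary analysis through good events and Azuma's inequality. In both, multiplicative noise is almost surely bounded in terms of the iterate, which excludes Gaussian covariates. \citet{CFW} and \citet{PRS} obtain the rate $\log\log t/t$, with matching lower bounds in their settings, by dividing time into blocks. \citet{BR} build data-adaptive envelopes by unrolling a recursion and applying martingale boundaries. The iterated logarithm itself is therefore not new. What this note adds is a normalized potential of growing degree, which handles the quartic increments, the dimension and the infinite horizon in one calculation.

\appendix

\section{Proofs in Section~\ref{sec:LR}}

The proofs rest on the two lemmas of Appendix~\ref{sec:tech}, which can be read first. The constant $c$ may decrease from line to line, and we do not optimize it.

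\subsection{Proof of Proposition~\ref{prop:env}}

Put $V_t=\|\Del_t\|^2$. We check that $v_t=V_t/b_t$ satisfies the hypotheses of Lemma~\ref{lem:drift}, whose conclusion is the proposition. Work on $\{t<\tau\}$. With $z=\X_t^\top\Del_t$ and $r=z-\xi_t$,
\begin{equation}\label{eq:inc}
V_{t+1}-V_t=J_t\big(-2\eta_tzr+\eta_t^2r^2\|\X_t\|^2\big).
\end{equation}

\noindent\textbf{The mean.} Terms linear in $\xi_t$ vanish on conditioning on $\calF_t^+$. Lemma~\ref{lem:mom} and Cauchy--Schwarz, applied to each coordinate of $\X_t$, give $\EE_tz^2\|\X_t\|^2\le dL^2V_t$ and $\EE_t\xi_t^2\|\X_t\|^2\le dL\sigma^2$. Hence
\[
\EE_tV_{t+1}\le(1-2\nu\eta_t+dL^2\eta_t^2)V_t+dL\sigma^2\eta_t^2 .
\]
By \eqref{E1}, \eqref{E2} and $d\le m_t$, this gives $\EE_tv_{t+1}\le(1-g_t)v_t+g_t/2$.

\medskip\noindent\textbf{The fluctuation.} Let $s=\eta_t\sqrt{L(L+\sigma^2/b_{t+1})}$ and $W=V_t+b_{t+1}$. We have $g_t\le s$, and $m_ts^2\le2Ag_t$ by \eqref{E2}. Thus $m_ts\le2A$. For every integer $k\ge1$, Lemma~\ref{lem:mom} and Cauchy--Schwarz give
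\[
|z|_{2k}\le\sqrt{kLW},\qquad \eta_t|r|_{2k}\le\eta_t\sqrt k\,(\sqrt{LV_t}+\sigma)\le s\sqrt{kW/L}.
\]
For $k\le m_t$, H\"older's inequality in \eqref{eq:inc} now yields
\begin{align*}
|V_{t+1}-V_t|_k&\le2\eta_t|z|_{2k}|r|_{2k}+\eta_t^2|r|_{4k}^2\,\big|\|\X_t\|^2\big|_{2k}\\
&\le2ksW+2ks^2W(d+4k)\le22AksW,
\end{align*}
since $(d+4k)s\le5m_ts\le10A$. Centering at most doubles this norm, and $W\le2b_{t+1}(1+v_t)$. So
\[
|v_{t+1}-\EE_tv_{t+1}|_k\le k\eps_t(1+v_t),\qquad\eps_t=88As.
\]
Finally, $g_t\le\eps_t$ and $m_t\eps_t^2\le Bg_t$ with $B=2\cdot88^2A^3$. \qed

\subsection{Proof of Theorem~\ref{thm:LR}}

Here and in Appendix~\ref{sec:pfbandit} we use three immediate consequences of \eqref{eq:step}:
\begin{equation}\label{eq:facts}
n_t\ge12,\qquad dL^2\eta_t^2\le\frac{n_0}{3n_t^2},\qquad d+\delta_t\le\frac{C_1n_t}{C_b}.
\end{equation}
Let $b_t$ be the asserted bound, and set $\delta_t=0$ in part (1). We apply Proposition~\ref{prop:env} with $\nu=\mu$, $\tau=\infty$, $g_t=\mu\eta_t/2$, $m_t=d+\delta_t$, $\theta=4/5$ and $A=2C_1$. In both parts $4\eta_t\le5\eta_{t+1}$, so
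\[
2m_tL\sigma^2\eta_t^2=4g_t\kappa\sigma^2\eta_tm_t\le g_tb_{t+1}.
\]

In part (1), $dL^2\eta^2\le2g_t\le1$, which completes \eqref{E2}. Also $b_{t+1}\ge(1-g_t)b_t$, so \eqref{E1} follows from $1-4g_t+2g_t\le(1-g_t)^2$.

In part (2), $1/n_t\le g_t\le1/12$. By \eqref{eq:facts}, $dL^2\eta_t^2\le g_t$ and $m_tL^2\eta_t^2\le C_1g_t$, which completes \eqref{E2}. Bernoulli's inequality gives $b_{t+1}\ge(1-1/n_t)^{C_a}b_t\ge(1-2g_t)b_t$, so \eqref{E1} follows from $1-4g_t+g_t\le(1-g_t)(1-2g_t)$. \qed

\section{Proofs in Section~\ref{sec:bandit}}
\label{sec:pfbandit}

\subsection{Proof of Theorem~\ref{thm:bandit}}

Set $m_t=(d+\delta_t)C^*/(9C_a^2\kappa)\ge d+\delta_t$ and $A=C_1(3+C_0)$. Substitution and \eqref{eq:facts} give
\begin{equation}\label{eq:id}
m_tL\sigma^2\eta_t^2=\frac{R_t}{9n_t},\qquad \frac{LR_t}{\sigma^2}\le\frac{C_1\kappa C^*}{C_b}\le A.
\end{equation}
We apply Proposition~\ref{prop:env} to one arm at a time, with two envelopes.

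\medskip\noindent\textbf{The shrinking envelope.} Suppose $\mathbf S_{i,t}\succeq(\pi\mu/K)\I$ for $t<\tau$. Take $\nu=2\mu/C_a\le\pi\mu/K$, $b_t=R_t$ and $g_t=1/n_t$. Since $R_t\le(1+1/n_t)R_{t+1}$, condition \eqref{E1} follows from
\[
\Big(1-\frac4{n_t}+\frac1{3n_t}\Big)\Big(1+\frac1{n_t}\Big)\le1-\frac1{n_t},
\]
and \eqref{E2} follows from \eqref{eq:id}. The initial condition holds with $\theta=9C_a^2\kappa/C^*$, for which $\theta m_0=d$. Therefore
\begin{equation}\label{eq:shrink}
\PP\big(\|\Del_i^{(t)}\|^2>R_t\text{ for some }t\le T\wedge\tau\big)\le Q(0,T).
\end{equation}
If $\delta_t\equiv0$ and $\tau\ge T$, the probability of failure at the single time $T$ is at most $e^{-cd}$.

\medskip\noindent\textbf{The holding envelope.} Suppose $R_{t_1}\le h^2/16$. Start the proposition at time $t_1$, with $\nu=0$, $\tau=\infty$, the constant sequence $m_{t_1}$, and
\[
x_t=\frac{n_{t_1}}{n_tn_{t+1}},\qquad g_t=\frac{x_t}4,\qquad b_{t_1}=\frac{h^2}{12},\qquad b_{t+1}=(1+x_t)b_t .
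\]
The sum $\sum_{t\ge t_1}x_t$ telescopes to $1$, so $b_t\le eh^2/12<h^2/4$. Since $n_{t_1}/n_t^2\le3x_t/2$, \eqref{eq:facts} and \eqref{eq:id} give
\[
1+dL^2\eta_t^2\le1+\frac{x_t}2\le(1-g_t)(1+x_t),\qquad
m_{t_1}L\sigma^2\eta_t^2=\frac{R_{t_1}n_{t_1}}{9n_t^2}\le\frac23g_tR_{t_1}.
\]
These imply \eqref{E1} and \eqref{E2}, because $R_{t_1}\le\frac34b_{t_1}$ and $LR_{t_1}\le A\sigma^2$. Take $\theta=1/4$. On the event $\|\Del_i^{(t_1)}\|^2\le R_{t_1}$ we obtain, however the arms are chosen,
\begin{equation}\label{eq:hold}
\PP_{t_1}\big(\|\Del_i^{(t)}\|\ge h/2\text{ for some }t\ge t_1\big)\le2e^{-c(d+\delta_{t_1})}.
\end{equation}

\medskip\noindent\textbf{Part (1).} By Lemma~\ref{lem:greedy}, \eqref{eq:shrink} applies to every arm with $\tau=T$. Sum over the arms.

\medskip\noindent\textbf{Part (2).} Let $\tau=\inf\{t\ge t_1:\max_j\|\Del_j^{(t)}\|\ge h/2\}$. To bound $\PP(\tau<\infty)$, use the tail levels $\delta_t\equiv0$, for which $R_{t_1}\le h^2/16$ by the choice of $t_1$. By the single-time bound, each arm has squared error above $R_{t_1}$ at time $t_1$ with probability at most $e^{-cd}$. With \eqref{eq:hold}, this gives $\PP(\tau<\infty)\le3Ke^{-cd}$.

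Now return to the given tail levels. For $i\in\calA$, Lemma~\ref{lem:greedy} gives $\mathbf S_{i,t}\succeq(\pi\mu/K)\I$ both for $t<t_1$ and for $t_1\le t<\tau$. Sum \eqref{eq:shrink} over $\calA$ and add $\PP(\tau<\infty)$.

\medskip\noindent\textbf{Part (3).} Keep the same $\tau$. Without exploration, Lemma~\ref{lem:greedy} shows that arms outside $\calA$ do not move between $t_1$ and $\tau$, so they cannot be the first to reach $h/2$. In either case \eqref{eq:hold} gives $\PP_{t_1}(\tau\le T,\ \tau<\infty)\le2K'e^{-c(d+\delta_{t_1})}$.

For $i\in\calA$, start the shrinking envelope at $t_1$ with $b_t=(C^{**}/C^*)R_t$. Scaling up $b_t$ preserves \eqref{E1} and \eqref{E2}. We may take $\theta=9C_a^2\kappa/C^{**}$, for which $\theta m_{t_1}\ge(d+\delta_{t_1})/2$. Each arm in $\calA$ therefore adds at most $Q(t_1,T)$. \qed

\subsection{Proof of Corollary~\ref{cor:lil}}

If $cd<2$, then $8e^{-cd}>1$ and there is nothing to prove. Otherwise $\delta_t=(2/c)\log\log(en_t/n_0)$ is admissible, since $\delta_t\le2t/(cn_0)\le t/C_b$. For this choice,
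\[
Q(0,\infty)\le e^{-cd}\Big(1+\frac1{n_0}+\int_{n_0}^\infty\frac{{\rm d}x}{x\log^2(ex/n_0)}\Big)\le3e^{-cd}.
\]
Apply Theorem~\ref{thm:bandit}(2). \qed

\section{Technical Lemmas}
\label{sec:tech}

\begin{lemma}[Moments]\label{lem:mom}
Let $k\ge1$ be an integer. If $\EE_te^{Z^2}\le2$, then $\EE_tZ^{2k}\le k!$, $|Z|_{2k}\le\sqrt k$ and $\EE_tZ^4\le1$. Under Assumption~\ref{as:X}, $\big|\|\X_t\|^2\big|_k\le L(d+2k)$.
\end{lemma}

\begin{proof}
For $x\ge0$, both $x^k/k!$ and $x^2$ are at most $e^x-1$. With $k!\le k^k$, this gives the claims about $Z$. Next let $\G\sim N(0,\I)$ be independent of everything else. Integrating first in $\G$, and then first in $\X_t$, we find
\[
(2k-1)!!\;\EE_t\|\X_t\|^{2k}=\EE_t(\G^\top\X_t)^{2k}\le k!\,L^k\,\EE\|\G\|^{2k}=k!\,L^k\,d(d+2)\cdots(d+2k-2).
\]
The last claim follows from $k!\le(2k-1)!!$.
\end{proof}

\begin{lemma}[Drift below a Barrier]\label{lem:drift}
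Let $v_t\ge0$ be adapted, let $\tau$ be a stopping time, and let $B\ge1$. Let $g_t,\eps_t,m_t$ be positive deterministic sequences with $m_t$ nondecreasing, $g_t\le\min\{1/2,\eps_t\}$ and $m_t\eps_t^2\le Bg_t$. Suppose that on $\{t<\tau\}$,
\[
\EE_tv_{t+1}\le(1-g_t)v_t+\frac{g_t}2,\qquad|v_{t+1}-\EE_tv_{t+1}|_k\le k\eps_t(1+v_t)\quad\text{for integers }2\le k\le m_t.
\]
Put $c=1/(3500B)$. For $\theta\in(0,1]$, on the event $v_0\le1-\theta$,
\[
\PP_0(v_t>1\text{ for some }t\le T\wedge\tau)\le e^{-c\theta m_0}+\sum_{t<T}g_te^{-cm_t}.
\]
If $m_t$ is constant and $\tau\ge T$, then also $\PP_0(v_T>1)\le e^{-c\theta m_0}$.
\end{lemma}

\begin{proof}
Let $u_t=(1+v_t)/2$ and $p_t=\lceil m_t/(500B)\rceil$. Then $u_0^{p_0}\le e^{-c\theta m_0}$ and $(6/7)^{p_t}\le e^{-cm_t}$.

\medskip\noindent\textbf{One step.} Work on $\{t<\tau\}$ and drop the subscript $t$. Put $w=(1-g)u+3g/4\ge u/2$ and $D=u_{t+1}-\EE_tu_{t+1}$. By hypothesis, $0\le u_{t+1}\le w+D$ and $|D|_k\le k\eps u$ for $2\le k\le m$.

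Suppose $p\ge2$. Then $p\le m/(250B)$, so $p\eps^2\le g/250$ and $p\eps\le1/250$. In particular $q=ep\eps u/w\le1/2$. The binomial theorem, $\EE_tD=0$ and $\binom pk\le(ep/k)^k$ give
\[
\EE_tu_{t+1}^p\le w^p\Big(1+\sum_{k=2}^pq^k\Big)\le w^p(1+2q^2)\le w^p+pw^{p-1}\cdot4e^2p\eps^2u\le\Big(w+\frac{gu}8\Big)^p,
\]
where the last step uses $4e^2/250<1/8$. The resulting bound is trivial when $p=1$. Now $w+gu/8=(1-\gamma)u+\frac67\gamma$ with $\gamma=7g/8$, so convexity yields
\begin{equation}\label{eq:drift}
\EE_tu_{t+1}^{p_t}\le(1-\gamma_t)\,u_t^{p_t}+\gamma_t(6/7)^{p_t}.
\end{equation}
If $p_t=p$ is constant and $\tau\ge T$, it follows that $\EE_0u_T^p\le\max\{u_0^p,(6/7)^p\}$. Markov's inequality then proves the single-time bound.

\medskip\noindent\textbf{The trajectory.} Let $\Phi_t=\min\{u_t,1\}^{p_t}$ and $\zeta=\tau\wedge\inf\{t:v_t>1\}$. For $t<\zeta$ we have $\Phi_t=u_t^{p_t}$. We also have $\Phi_{t+1}\le u_{t+1}^{p_t}$, because $p_{t+1}\ge p_t$. Thus \eqref{eq:drift} gives $\EE_t\Phi_{t+1}\le\Phi_t+g_t(6/7)^{p_t}$ on $\{t<\zeta\}$. Summing over $t$, for finite $T$,
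\[
\EE_0\Phi_{T\wedge\zeta}\le u_0^{p_0}+\sum_{t<T}g_t(6/7)^{p_t}.
\]
If $v_t>1$ for some $t\le T\wedge\tau$, then $\Phi_{T\wedge\zeta}=1$. This proves the bound for finite $T$, and the case $T=\infty$ follows by taking limits.
\end{proof}

\end{document}
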